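# The exact treewidth threshold for blind cop-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière, Campbell, Hendrey and Oum proved that if $k$ blind cops can catch a robber of bounded speed on a graph, then the graph has treewidth $2^{O(k)}$. A recent theorem of Chen on balanced separators lowers this bound to $4k-6$. We determine the exact answer: for every $k\ge3$ and every finite speed, the maximum treewidth is $3k-6$. We also determine the topological blind cop-width of $K_n$, and of $K_{s,t}$ for $s,t\ge 9$, as asked by Bernshteyn and Lee. Finally, we show that the hunting number is at least linear in the treewidth.

## 1. Introduction

Graphs are finite and simple. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. We write $A+v$ for $A\cup\{v\}$.

In the *blind game of radius $r$* on a graph $G$, a strategy for $k$ cops is a sequence $C_1,\dots,C_T$ of sets of at most $k$ vertices. The possible positions of the robber form sets $A_i$. Here $A_1=V(G)\setminus C_1$, and $A_{i+1}$ consists of the vertices outside $C_{i+1}$ that can be reached from $A_i$ by a path of length at most $r$ in $G-(C_i\cap C_{i+1})$. The strategy wins if $A_T=\emptyset$. The *blind cop-width* $\mathrm{bcw}_r(G)$ is the least $k$ for which a winning strategy exists.

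This parameter is monotone in $r$ and under taking subgraphs. For $r=1$ the rule becomes $A_0=V(G)$ and $A_{i+1}=N[A_i]\setminus C_{i+1}$. The parameter $\mathrm{bcw}_1$ is also known as the inspection number [2] and the firefighter number [1].

### Previous results

The main theorem of Buffière, Campbell, Hendrey and Oum [3] gives a function $g$ such that $\mathrm{tw}(G)\ge g(k)$ implies $\mathrm{bcw}_1(G)>k$. Their proof uses the grid minor theorem, and their $g$ is exponential.

A linear bound follows from known results, although I have not seen it stated. The *separation number* $\mathrm{sn}(G)$ is the least $a$ such that every subgraph of $G$ has a $\frac23$-balanced separation of order at most $a$. Dvořák and Norin [5] proved $\mathrm{tw}\le15\,\mathrm{sn}$. Chen [4] improved this to $\mathrm{tw}\le 4\,\mathrm{sn}-2$ and showed that the coefficient $4$ is optimal. By the known Lemma 1 below, $\mathrm{bcw}_1(G)\le k$ implies $\mathrm{sn}(G)\le k-1$ for $k\ge2$. Hence it implies $\mathrm{tw}(G)\le 4k-6$.

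In the other direction, Bernshteyn and Lee [2] showed that $k\ge 3$ cops win the radius-1 game on a suitable subdivision of $K_{3k-6}$, which has treewidth $3k-7$. They also showed that three cops win on a subdivision of $K_4$.

### New results

Cycles need three cops [2], so graphs with $\mathrm{bcw}_r\le 2$ are forests. We settle all remaining cases.

**Theorem A.** *For all integers $r\ge1$ and $k\ge3$,*
$$\max\{\mathrm{tw}(G):\mathrm{bcw}_r(G)\le k\}=3k-6 .$$

So the optimal function in the main theorem of [3] is $g(k)=3k-5$ for $k\ge3$. Every graph with a cycle satisfies $\mathrm{bcw}_r(G)\ge\lceil \mathrm{tw}(G)/3\rceil+2$.

The *topological blind cop-width* $\mathrm{tbcw}(K)$ is the least $k$ such that, for every $\ell$, some subdivision of $K$ in which each edge is subdivided at least $\ell$ times has $\mathrm{bcw}_1\le k$. It is monotone under taking subgraphs. Bernshteyn and Lee [2, Open Problem 66] asked for its value on $K_n$ and $K_{s,t}$, and the question is repeated in [3]. The known bounds [2, 3] were
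$$\lceil (n+6)/4\rceil\le \mathrm{tbcw}(K_n)\le\lceil n/3\rceil+2,\qquad \mathrm{tbcw}(K_{s,t})=\Theta(\min(s,t)),$$
together with $\mathrm{tbcw}(K_4)=4$.

**Theorem B.** *For $n\ge3$, we have $\mathrm{tbcw}(K_n)=\lceil n/3\rceil+2$. For $9\le s\le t$,*
$$\mathrm{tbcw}(K_{s,t})=\begin{cases}s/2+2&\text{if } s=t \text{ and } s\text{ is even},\\ \lfloor s/2\rfloor+3&\text{otherwise.}\end{cases}$$

In [3] the main theorem is used to show that large treewidth forces a large zero-visibility cop number $c_0$ and a large hunting number. We make both bounds linear.

**Theorem C.** *If $G$ has a cycle, then $c_0(G)\ge \mathrm{tw}(G)/6+1$ and $\mathrm{hunt}(G)>\mathrm{tw}(G)/48$.*

The flow argument in Lemma 2 is a weighted form of the "clouds" of Dvořák and Norin, as used by Chen. The potential $m|W|+|R|$ and the descent on $m$ also appear in [4]. The new ingredients in the upper bound are the use of exact bisections and an induction that loses nothing to rounding. The construction builds on the idea of delaying the robber with long paths, used in [2, 3].

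## 2. Splits and regions

A *split* of a set $Z\subseteq V(G)$ is a partition $(L,S,M)$ of $Z$ into possibly empty sets with no edge between $L$ and $M$. The next lemma is from [1, 3], where it refines a proposition of [2].

**Lemma 1.** *Let $\mathrm{bcw}_1(G)\le a+1$, let $Z\subseteq V(G)$, and let $x$ be an integer with $0\le x\le |Z|-a$. Then $Z$ has a split with $|L|=x$ and $|S|=a$.*

*Proof.* The case $x=0$ is trivial. Otherwise, work in $G[Z]$, play a winning strategy, and take the last $i$ with $|A_i|\ge x$. Then $|N[A_i]|\le |A_{i+1}|+a+1\le x+a$. Any $x$-element set $L\subseteq A_i$ therefore has $|N(L)|\le a$. Extend $N(L)$ to an $a$-element set $S\subseteq Z\setminus L$. ∎

Fix positive integer *capacities* $c(v)$ on the vertices, and write $c(X)=\sum_{v\in X}c(v)$. Fix also a set $U\subseteq V(G)$, and write $\|X\|=|X\cap U|$. **Except in Section 6, we take $U=V(G)$, so that $\|X\|=|X|$.**

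A *region* is a pair $(W,R)$ of disjoint vertex sets with $N(R)\subseteq W$. Its *cost* is $c(W)+\|R\|$. It is *tight* if no region $(W',R')$ with $R'\supseteq R$ has smaller cost.

A split $(L,S,M)$ of a set $Z\supseteq W\cup R$ defines two *children* of $(W,R)$:
$$(W_L,R_L)=\big((W\setminus M)\cup(S\cap R),\ R\cap L\big),$$
$$(W_M,R_M)=\big((W\setminus L)\cup(S\cap R),\ R\cap M\big).$$
Both are regions, since every neighbour of $R\cap L$ lies in $(W\cup R)\setminus M$, and symmetrically.

**Lemma 2.** *Let $(W,R)$ be a tight region of cost $p$. There is a set $Z\supseteq W\cup R$ with $\|Z\|=p$ such that:*

1. *every vertex of $Z\setminus R$ is joined to $W$ by a path in $G[Z]$;*
2. *for every split $(L,S,M)$ of $Z$, the children have costs at most $\|L\|+c(S)$ and $\|M\|+c(S)$, respectively.*

*Proof.* Make $G-R$ into a network in which each vertex $v$ has capacity $c(v)$ and edges have infinite capacity. Add a source with an arc of capacity $1$ to each vertex of $U\setminus R$. Add a sink with an arc of infinite capacity from each vertex of $W$.

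A finite cut consists of a vertex set $X$ and some source arcs. Let $D$ be the union of the components of $G-R-X$ that meet $W$. The cut must contain the source arcs to all of $D\cap U$, so its capacity is at least $c(X)+\|D\|$. Since $(X,R\cup D)$ is a region, tightness gives $c(X)+\|D\|\ge c(W)$.

By the integral max-flow min-cut theorem, there are $c(W)$ paths in $G-R$ that start at distinct vertices of $U$, end in $W$, and together use each vertex $v$ at most $c(v)$ times. Choose them with minimum total length, and let $Y$ be the set of their vertices.

Every vertex of $Y\cap U$ starts a path, since otherwise we could shorten a path through it. So $\|Y\|=c(W)$. Also, exactly $c(w)$ paths end at each $w\in W$, so $W\subseteq Y$. Put $Z=Y\cup R$. Then $\|Z\|=p$, and property 1 holds.

Now take a split of $Z$. Each of the $c(W\setminus M)$ paths that end in $W\setminus M$ either starts in $L$ or meets $S$. Hence
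$$c(W\setminus M)\le\|L\cap Y\|+c(S\cap Y).$$
Adding $c(S\cap R)+\|L\cap R\|$ to both sides gives the bound for $(W_L,R_L)$. The other child is symmetric. ∎

A *bramble* is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. Its *order* is the least size of a set meeting all its members. The maximum order of a bramble in $G$ is $\mathrm{tw}(G)+1$ [6]. Given a bramble, call a region $(W,R)$ *big* if $R$ contains a member of the bramble.

**Lemma 3.** *If $(W,R)$ is big, then every member that misses $W$ lies in $R$. If moreover $(L,S,M)$ is a split of a set containing $W\cup R$, and $|W\cup(S\cap R)|$ is less than the order of the bramble, then one of the children is big.*

*Proof.* Every member meets $N[R]\subseteq W\cup R$. A member that misses $W$ therefore meets $R$, and by connectedness lies in $R$.

For the second claim, some member misses $W\cup(S\cap R)$. It lies in $R\setminus S$, and by connectedness it lies in $R\cap L$ or in $R\cap M$. ∎

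## 3. The upper bound in Theorem A

By Lemma 1 with $a=k-1$, and since $\mathrm{bcw}_1\le\mathrm{bcw}_r$, it suffices to prove the following statement.

**Theorem 4.** *Let $a\ge2$. Suppose that every $Z\subseteq V(G)$ with $|Z|\ge a$ has a split with $|S|=a$ and $|L|,|M|\le\lceil(|Z|-a)/2\rceil$. Then $\mathrm{tw}(G)\le3a-3$.*

*Proof.* Suppose not, and fix a bramble of order at least $3a-1$. For an integer $m\ge 1$, define
$$e_m(W,R)=m|W|+|R|-(2m-1)a .$$

We claim that for every $m\ge1$ some big region has $e_m\le1$. For $m=1$ this gives a big region with $|W\cup R|\le a+1<3a-1$. That is a contradiction, because $W\cup R$ meets every member of the bramble.

We prove the claim by downward induction. For large $m$, the region $(\emptyset,V(G))$ works. Assume the claim for $m+1$, and give every vertex capacity $m$. Call a big region *admissible* if
$$e_m(W,R)\le a\qquad\text{or}\qquad e_m(W,R)+|W|\le 2a+1 .$$
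Since $e_m(W,R)+|W|=e_{m+1}(W,R)+2a$, an admissible region exists.

Choose an admissible region $(W,R)$ with $e:=e_m(W,R)$ minimum. This region is tight. Indeed, a cheaper region $(W',R')$ with $R'\supseteq R$ would be big and would have $|W'|<|W|$, so it would be admissible.

Suppose that $e\ge2$. Lemma 2 gives a set $Z$ of size $(2m-1)a+e$. By hypothesis, $Z$ has a split with $|S|=a$ and $|L|,|M|\le(m-1)a+\lceil e/2\rceil$. Since $c(S)=ma$, Lemma 2 shows that both children satisfy
$$e_m\le\lceil e/2\rceil<e. \tag{1}$$
Put $J=W\cup(S\cap R)$. We show that some child is admissible, which contradicts the choice of $(W,R)$.

*Case 1: $e\le a$.* The region $(W,R)$ has cost at most $2ma$, and $R\ne\emptyset$, so $|W|\le 2a-1$. By (1), both children have cost less than $2ma$, so $|W_L|,|W_M|\le2a-1$. Every vertex of $J$ lies in at least two of the sets $W,W_L,W_M$. Thus $2|J|\le6a-3$, that is, $|J|\le3a-2$. By Lemma 3 some child is big, and by (1) it is admissible.

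*Case 2: $e>a$.* Admissibility gives $|W|\le2a+1-e\le a$. Hence $|J|\le2a\le3a-2$, and some child $(W',R')$ is big. If $e\le2a$, this child has $e_m\le a$ by (1). Otherwise $e=2a+1$ and $W=\emptyset$, so the child has $e_m\le a+1$ and $|W'|\le a$. In both cases it is admissible.

Therefore $e\le1$, which completes the induction. ∎

## 4. The construction

Fix $r$ and $k$. Let $F$ be a graph and let $X,Y\subseteq V(F)$, not necessarily disjoint. Consider a sequence $D_1,\dots,D_T$ of vertex sets with $T\ge2$ and
$$D_1=X,\qquad D_T=Y,\qquad |D_h\cup D_{h+1}|\le k\quad(1\le h<T). \tag{2}$$

A *run* is a sequence of walks $Q_i,\dots,Q_j$, where $1\le i\le j\le T$. Each $Q_h$ lies in $F-D_h$, has length at most $r$, and, if $h>i$, starts where $Q_{h-1}$ ends. We regard $Q_h$ as the robber's move in round $h$. Any contiguous part of a run is a run.

A run is *bad* if both of the following hold:

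- it starts in round $1$ or at a vertex of $Y$;
- it ends in round $T$ or at a vertex of $X$.

A sequence that satisfies (2) and has no bad run is a *sweep* of $(F,X,Y)$.

If a sweep exists, then $\mathrm{bcw}_r(F)\le k$. To see this, put $D_0=D_{T+1}=\emptyset$ and play $C_h=D_{h-1}\cup D_h$ for $1\le h\le T+1$. Since $D_h\subseteq C_h\cap C_{h+1}$, a surviving robber would give a run from round $1$ to round $T$.

**Lemma 5.**

(a) *A path decomposition of $F$ that satisfies (2) is a sweep.*

(b) *If $(F_1,X,Y)$ and $(F_2,Y,Z)$ have sweeps and $V(F_1)\cap V(F_2)=Y$, then $(F_1\cup F_2,X,Z)$ has a sweep.*

(c) *Let $(F,X,Y)$ have a sweep of length $T$, and let $|X|,|Y|\le k-2$. Form $F'$ by adding a path $P=v_1\cdots v_\ell$ on $\ell>rT+1$ new vertices, joining $v_1$ to any vertices of $X$, and joining $v_\ell$ to any vertices of $Y$. Then $(F',X',Y')$ has a sweep for each $X'\in\{X,X+v_1\}$ and $Y'\in\{Y,Y+v_\ell\}$.*

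*Proof.* (a) Call a vertex *unseen* in round $h$ if it lies in none of $D_1,\dots,D_h$. A run that starts in round $1$ or in $Y$ starts at an unseen vertex. In round $h$, every neighbour of an unseen vertex is unseen or lies in $D_h$. So such a run visits only vertices that are unseen at the time. Vertices of $X$ are never unseen, and no vertex is unseen in round $T$.

(b) Concatenate the two sweeps so that they share one round $h_0$, with $D_{h_0}=Y$. Take a bad run.

Suppose that it visits $X$ in a round $h\le h_0$, or visits $V(F_1)$ in round $h_0$. Trace it back from that moment to its most recent visit to $Y$, or to its start if there is no such visit. This part lies in $F_1$. If it misses $Y$, then it does not start in $Z$, so it starts in round $1$. In either case it is a bad run for $(F_1,X,Y)$, which is impossible.

Symmetrically, the run cannot visit $Z$ in a round $h\ge h_0$, or $V(F_2)$ in round $h_0$. But every bad run includes round $h_0$, or ends earlier in $X$, or starts later in $Z$. This is a contradiction.

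(c) Use the following sequence, which satisfies (2) for $X'$ and $Y'$:
$$\underbrace{X',\ X+v_1,\dots,X+v_\ell}_{\text{phase 1}},\quad \underbrace{D_1,\dots,D_T}_{\text{phase 2}},\quad \underbrace{Y+v_1,\dots,Y+v_\ell,\ Y'}_{\text{phase 3}} .$$
Consider a run that starts in the first round or in $Y'$. We show that it never visits $X'$ and is absent from the last round.

*Phase 1.* By induction on $j$, the run avoids $v_1,\dots,v_j$ in the round that blocks $X+v_j$. So it avoids $X'$ throughout the phase, and it is not on $P$ when the phase ends.

*Phase 2.* The run enters this phase in $F$, or starts during the phase in $Y'$. Until it visits $X$, it can enter $P$ only at $v_\ell$. Since $\ell-1>rT$, it cannot reach $v_1$ from there, and so it can leave $P$ only into $Y$.

Suppose that the run visits $X$ during this phase, or visits $V(F)$ in the last round of the phase. From the first such moment, trace it back to its most recent visit to $Y$ in this phase. If there is none, the run has been in $F-Y$ since the phase began, and we trace it back to that point. We obtain a bad run for $(F,X,Y)$, which is impossible. So the run avoids $X'$ in phase 2, and if it is present at the end of the phase, it is on $P-v_1$.

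*Phase 3.* The run enters this phase on $P-v_1$, or starts during the phase at $v_\ell$. By induction on $j$, it is confined to $v_{j+1},\dots,v_\ell$ in the round that blocks $Y+v_j$. So it avoids $X'$ and is absent from the round that blocks $Y+v_\ell$. It cannot start in the last round, since $Y'$ is then blocked. ∎

To *link* $X$ to $Y$ is to apply (c) once for each pair $(x,y)\in X\times Y$, adding a long $x$–$y$ path and keeping $X'=X$ and $Y'=Y$. These paths may be taken arbitrarily long.

**Proof of the lower bound in Theorem A.** Put $b=k-2$, and let $X_1,X_2,X_3$ be disjoint cliques of size $b$.

The disjoint union of the first two cliques has the sweep $X_1,\emptyset,X_2$ by (a). Link $X_1$ to $X_2$. Then use (c) to add a path $P_1$ whose first vertex is adjacent to all of $X_1$ and whose last vertex $y$ is adjacent to all of $X_2$. This gives a graph $F_1$ and a sweep of $(F_1,X_1,X_2+y)$.

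Build $F_2$ in the same way from $X_2$ and $X_3$. Its extra path $P_2$ starts at the same vertex $y$, adjacent to all of $X_2$, and ends at a vertex adjacent to all of $X_3$. Then $(F_2,X_2+y,X_3)$ has a sweep, and $V(F_1)\cap V(F_2)=X_2+y$.

By (b), the triple $(F_1\cup F_2,X_1,X_3)$ has a sweep. Finally, link $X_1$ to $X_3$. The resulting graph $G$ has $\mathrm{bcw}_r(G)\le k$.

Contract each linking path to an edge, and contract $P_1\cup P_2$ to a single vertex. The result is $K_{3b+1}$. Hence $\mathrm{tw}(G)\ge3b=3k-6$. ∎

This proves Theorem A. By Lemma 1, it also shows that Theorem 4 is sharp for every $a\ge 2$.

## 5. Complete graphs and complete bipartite graphs

### Upper bounds

The bound $\mathrm{tbcw}(K_n)\le\lceil n/3\rceil+2$ is [2, Proposition 67].

**Lemma 6.** *For $b,t\ge1$, we have $\mathrm{tbcw}(K_{2b,2b})\le b+2$ and $\mathrm{tbcw}(K_{2b+1,t})\le b+3$.*

*Proof.* For the first bound, let $k=b+2$ and take disjoint $b$-element sets $X_1,\dots,X_4$. For $i=1,2,3$, start with the edgeless graph on $X_i\cup X_{i+1}$ and link $X_i$ to $X_{i+1}$. Combine the three graphs by Lemma 5(b), and then link $X_1$ to $X_4$. This gives an arbitrarily long subdivision of $K_{2b,2b}$.

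For the second bound, let $k=b+3$. Start with the edgeless graph on disjoint sets $X$ and $Y$ of sizes $b+1$ and $b$, with sweep $X,\emptyset,Y$. Repeat the following steps for $t$ new vertices $q$.

1. By Lemma 5(b), append the edgeless graph on $Y+q$, with sweep $Y,\ Y+q$.
2. By Lemma 5(c), add a long path from each vertex of $X$ to $q$.
3. By Lemma 5(b), append a long subdivided star with centre $q$ and leaf set $Y$, swept from $Y+q$ to $Y$.

The sweep in step 3 exists by Lemma 5(a): keep $Y+q$ in the bag, traverse each leg by alternately adding and deleting one vertex, and finally delete $q$. The result is an arbitrarily long subdivision of $K_{2b+1,t}$. ∎

### Lower bounds

For $K_{3b+1}$, Theorem A gives only $b+2$. To gain one more cop, we give the original vertices twice the capacity of the subdividing vertices.

In a subdivision of $K$, call the vertices of $K$ *branch vertices*. A *thread* is the set of internal vertices of a subdivided edge. Let $\kappa(v)=2$ for branch vertices and $\kappa(v)=1$ for all other vertices.

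**Lemma 7.** *Let $K$ be connected, let $b\ge1$, and suppose $\mathrm{tbcw}(K)\le b+2$. Let $\mathcal F$ be a nonempty family of subsets of $V(K)$, closed under supersets, each of which has degree sum at least $4b+3$ in $K$. Call a region $(W,R)$ of a subdivision of $K$ "large" if $R\cap V(K)\in\mathcal F$.*

*Then some subdivision of $K$ has a large region $(W,R)$ and a split $(L,S,M)$ of a set containing $W\cup R$ such that:*

(i) *$\kappa(W)\le4b+1$;*

(ii) *if $v\in R\cap V(K)$ and $(R\cap V(K))\setminus\{v\}\in\mathcal F$, then at most one thread at $v$ meets $W$;*

(iii) *$|S|=b+1$, and $S$ contains at most $b$ branch vertices;*

(iv) *neither child is large, and a child $(W',R')$ in which $R'$ contains a whole thread has $\kappa(W')\le4b+1$.*

*Proof.* Let $\Delta\ge2$ bound the degrees of $K$, and put
$$\nu=2^{|V(K)|+4b+1+(b+1)\Delta},\qquad \delta=2\nu+2,\qquad \mu_0=\delta+4b+2,\qquad \lambda=(4b+3)\mu_0 .$$
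Take a subdivision $G$ with $\mathrm{bcw}_1(G)\le b+2$ in which every thread has at least $2\lambda$ vertices. We first observe that
$$\text{every large region has } |R|\ge\lambda \text{ or } \kappa(W)\ge4b+3. \tag{3}$$
Indeed, suppose $|R|<\lambda$. For each branch vertex $v\in R$ and each thread at $v$, the set $W$ contains one of the $\lambda$ vertices of that thread nearest to $v$. These vertices of $W$ are distinct, so there are at least $4b+3$ of them.

Let $p(\mu)$ be the minimum cost of a large region for the capacities $\mu\kappa$. This function is nondecreasing and is at most $|V(G)|$. By (3), $p(\mu_0)\ge\lambda\ge(4b+2)\mu_0+\delta$.

Let $\mu\ge\mu_0$ be the largest integer with $p(\mu)\ge(4b+2)\mu+\delta$, and put $p=p(\mu)$. Since $p\le p(\mu+1)$, we have
$$(4b+2)\mu+\delta\ \le\ p\ <\ (4b+2)\mu+\mu_0 . \tag{4}$$
From now on use the capacities $\mu\kappa$. By (4),
$$\text{every region }(W',R')\text{ of cost at most } p \text{ with } |R'|\ge\mu_0 \text{ has } \kappa(W')\le4b+1. \tag{5}$$
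Let $(W,R)$ be a large region of cost $p$. It is tight, since $\mathcal F$ is closed under supersets.

*Proof of (i).* By (4), $\kappa(W)\le4b+2$. So $|R|\ge\lambda$ by (3), and (5) applies.

*Proof of (ii).* Suppose that two threads at $v$ meet $W$. Let $w_1,w_2$ be the first vertices of $W$ on them, walking from $v$. The neighbour of $w_i$ towards $v$ lies in $R$. Its other neighbour does not, since otherwise moving $w_i$ from $W$ to $R$ would lower the cost.

Replace $w_1,w_2$ by $v$ in $W$. Delete from $R$ the vertex $v$ and the vertices between $v$ and each $w_i$. The result is a large region with the same value of $\kappa(W)$ and a smaller $R$, a contradiction.

*Proof of (iii).* Take $Z$ from Lemma 2, so that $|Z|=p$. Since $G$ is connected, either $W=\emptyset$ and $Z=V(G)$, or every component of $G[Z]$ meets $W$. So $G[Z]$ has at most $4b+1$ components.

If $|S|=b+1$, then $G[Z]-S$ has at most $4b+1+(b+1)\Delta$ components. In any split, $L$ is a union of these components. Hence the splits in which $S$ consists of $b+1$ branch vertices give at most $\nu$ values of $|L|$.

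Choose an integer $x$ with $\lfloor p/2\rfloor\le x\le\lfloor p/2\rfloor+\nu$ that is not one of these values. By (4), $x\le p-(b+1)$. Lemma 1 gives a split with $|L|=x$ and $|S|=b+1$, and this split satisfies (iii).

*Proof of (iv).* We have $|L|,|M|\le p/2+\nu$ and $\kappa(S)\le2b+1$. By Lemma 2 and (4), each child has cost at most
$$p/2+\nu+(2b+1)\mu\ \le\ p/2+\nu+(p-\delta)/2\ =\ p-1 .$$
So neither child is large, and (5) gives the rest. ∎

We shall use two observations about an arbitrary region $(W',R')$ in a subdivision of $K$.

- **(O1)** If a thread at a branch vertex of $R'$ misses $W'$, then the thread lies in $R'$ and its other end lies in $W'\cup R'$.
- **(O2)** Let $u\notin R'$ be a branch vertex that is adjacent in $K$ to $d$ vertices of $R'$. By (O1), either $u\in W'$ or all $d$ corresponding threads meet $W'$. So $u$ and these threads contribute at least $\min(2,d)$ to $\kappa(W')$. They contribute at least $2$ if one of the threads misses $W'$. The contributions of different vertices $u$ are disjoint.

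In the setting of Lemma 7, call a branch vertex of $R\setminus S$ a *survivor*.

**Lemma 8.** *For $b\ge2$, we have $\mathrm{tbcw}(K_{3b+1})\ge b+3$.*

*Proof.* Suppose not. Apply Lemma 7, with $\mathcal F$ consisting of all sets of size at least two. Their degree sums are at least $6b\ge4b+3$.

By (i) and (O2), at most $2b$ branch vertices lie outside $R$. So $R$ contains at least $b+1\ge3$ branch vertices. By (ii), each of them has at most one thread meeting $W$.

Any two survivors are joined by $3b$ internally disjoint paths, each made of one or two subdivided edges. By (O1), at least $3b-2>|S|$ of these paths lie in $W\cup R$, so one of those avoids $S$. Thus all survivors lie on the same side of the split, say in $L$.

Since no child is large, there is at most one survivor. By (iii) there is exactly one, say $v$, and $S$ consists of $b$ branch vertices and one other vertex. Hence at most two threads at $v$ meet $W_L\subseteq W\cup S$. So $R_L$ contains a whole thread, and (O2) gives
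$$\kappa(W_L)\ge2\cdot3b-2\ge4b+2 .$$
This contradicts (iv). ∎

**Lemma 9.** *For $b\ge4$, we have $\mathrm{tbcw}(K_{2b,2b+1})\ge b+3$.*

*Proof.* Suppose not. Apply Lemma 7, with $\mathcal F$ consisting of the sets that contain at least $b+1$ vertices of one colour class. Their degree sums are at least $2b(b+1)\ge 4b+3$. Let $P$ be a class with $|P\cap R|\ge b+1$, and let $Q$ be the other class. Thus $|P|,|Q|\ge2b$ and $|P|+|Q|=4b+1$.

*Step 1: each $v\in P\cap R$ has at most one thread meeting $W$.* By (ii), we may assume that $|P\cap R|=b+1$ and $q:=|Q\cap R|\le b$. Count as in (O2), but ignore the threads at $v$. The contributions total at least
$$2(|Q|-q)+\min(2,q)\,(|P|-b-1).$$
In each of the cases $q=0$, $q=1$ and $2\le q\le b$, this is at least $4b$. The claim follows from (i).

*Step 2: all survivors in $P$ lie on the same side of the split.* Two of them are joined by at least $2b$ internally disjoint paths, each made of two subdivided edges. By Step 1 and (O1), at least $2b-2>|S|$ of these paths lie in $W\cup R$, so one of those avoids $S$.

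*Step 3: the contradiction.* Say that the survivors in $P$ lie in $L$. Put
$$i=|P\cap R_L|,\qquad j=|Q\cap R_L|,\qquad \sigma=|P\cap S\cap R| .$$
Then $i+\sigma\ge b+1$, and $i,j,\sigma\le b$ by (iii) and (iv). So $i,\sigma\ge1$.

A survivor $v\in P$ has at most $b+2<2b$ threads meeting $W_L$. Hence $R_L$ contains a whole thread, and (iv) gives $\kappa(W_L)\le4b+1$. On the other hand, (O2) and the inclusion $S\cap R\subseteq W_L$ give the following bounds.

- If $i,j\ge2$, then $\kappa(W_L)\ge2(4b+1-i-j)\ge4b+2$.
- If one of $i,j$ equals $1$ and the other is at least $2$, then $\kappa(W_L)\ge2(2b-1)+b\ge4b+2$.
- If $i\ge2$ and $j=0$, then $\kappa(W_L)\ge2|Q|+2\sigma\ge4b+2$.
- If $i=1$ and $j\le1$, then $\sigma=b$, so at most two threads at $v$ meet $W_L$. Hence $\kappa(W_L)\ge2b+2(2b-1)-2\ge4b+2$.

Each case is a contradiction. ∎

**Proof of Theorem B.** For $K_n$, only the lower bound remains. For $n=3$ it holds because cycles need three cops. For $4\le n\le6$ it follows from $\mathrm{tbcw}(K_4)\ge4$ [2, Theorem 32]. For $n\ge7$, apply Lemma 8 with $b=\lceil n/3\rceil-1$.

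For $K_{s,t}$, put $b=\lfloor s/2\rfloor\ge4$. The upper bounds follow from Lemma 6. Unless $s=t=2b$, the graph contains $K_{2b,2b+1}$, and Lemma 9 gives the lower bound $b+3$. If $s=t=2b$, then $b\ge5$ and the graph contains $K_{2b-2,2b-1}$, so Lemma 9 gives $b+2$. ∎

## 6. Proof of Theorem C

The *zero-visibility cop number* $c_0(G)$ is the number of cops needed to catch an invisible robber when both sides move along edges in alternate turns. It is shown in [3, Section 7] that $\mathrm{bcw}_1(G)\le2c_0(G)$. Together with Theorem A, this gives the first inequality of Theorem C.

In the Hunters and Rabbit game, $h$ hunters shoot at up to $h$ vertices in each round. An invisible rabbit that is not hit *must* then move to a neighbouring vertex. The *hunting number* $\mathrm{hunt}(G)$ is the least $h$ that guarantees a hit. No function of $\mathrm{hunt}$ bounds $\mathrm{bcw}_1$ [3], so Theorem A does not apply directly. We use Lemma 2 with a general set $U$ instead.

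**Lemma 10.** *Let $a\ge1$, and let $U$ be a vertex cover of a graph $H$. Suppose that every $Z\subseteq V(H)$ has a split with $|S|\le a$ and $\|L\|,\|M\|\le\|Z\|/2$. Then $\mathrm{tw}(H)\le4a$.*

*Proof.* Suppose that $H$ has a bramble of order at least $4a+2$. Let $p_m$ be the minimum cost of a big region when all capacities equal $m$. For large $m$ we have $p_m\le2am$.

Let $m\ge2$, and assume $p_{m+1}\le2a(m+1)$. A big region of cost $p_m\le p_{m+1}$ is tight and has $|W|\le 2a(m+1)/m\le3a$. Take $Z$ from Lemma 2 and split it as in the hypothesis. By Lemma 3 some child is big, so $p_m\le p_m/2+am$. That is, $p_m\le2am$.

By induction, $p_2\le4a$. So some big region has $|W\cup(R\cap U)|\le4a$. By Lemma 3, a member of the bramble that misses this set lies in the independent set $R\setminus U$. Such a member is a single vertex, and there is at most one of them. So the bramble has order at most $4a+1$, a contradiction. ∎

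Now let $h=\mathrm{hunt}(G)\ge1$. Contract a maximal matching of $G$ to obtain a graph $H$, and let $U$ be the set of contracted vertices. Then $U$ is a vertex cover of $H$, and $\mathrm{tw}(G)\le2\,\mathrm{tw}(H)+1$. We verify the hypothesis of Lemma 10 with $a=6h-1$.

Fix $Z\subseteq V(H)$ and work in $H[Z]$. If $\|Z\|=0$, use the split $(Z,\emptyset,\emptyset)$. Otherwise fix a winning strategy for the hunters, and extend it by empty rounds. Let $C_j$ be the set of vertices of $Z$ that represent a vertex shot in round $3j-2$, $3j-1$ or $3j$. Thus $|C_j|\le3h$.

Put $B_0=Z\cap U$. Let $B_{j+1}$ consist of the vertices of $Z\cap U$ that can be reached from $B_j\setminus C_{j+1}$ in $H[Z]-C_{j+1}$ by a path of length $0$, $1$ or $2$ with no internal vertex in $U$.

Such a path leads from a matching edge $e$ to a matching edge $f$. From either end of $e$, the rabbit can follow it in exactly three moves. It makes at most one move along $e$, at most two moves to reach $f$, and any remaining moves along $f$. By induction, the rabbit can survive round $3j$ on any matching edge in $B_j$. So $B_j$ is eventually empty.

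Choose $j$ with $|B_j|>\|Z\|/2\ge|B_{j+1}|$, and write $C=C_{j+1}$. Since $B_j\setminus C\subseteq B_{j+1}$, we have
$$|B_{j+1}\setminus B_j|<|B_j\setminus B_{j+1}|\le3h .$$
Put $S=C\cup(B_{j+1}\setminus B_j)$, so that $|S|\le6h-1$. Let $L$ consist of $B_j\setminus C$ together with its neighbours in $Z\setminus(U\cup C)$, and let $M=Z\setminus(L\cup S)$.

By the definition of $B_{j+1}$, and since $U$ is a vertex cover, there is no edge between $L$ and $M$. Moreover,
$$\|L\|\le|B_{j+1}|\le\|Z\|/2,\qquad \|M\|\le\|Z\|-|B_j|<\|Z\|/2 .$$
Lemma 10 now gives $\mathrm{tw}(G)\le8(6h-1)+1<48h$. ∎

I have not tried to optimise the constant $48$.
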